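# Uniqueness for Cahn–Hilliard equations with singular potentials and mass sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak solutions of the Cahn–Hilliard equation with no-flux boundary conditions, a logarithmic or double obstacle potential, and an arbitrary Lipschitz source $S(x,\varphi)$ are unique in dimensions $d\le3$. Pure phases are allowed as initial data. When all phases are present, we prove Lipschitz stability for solutions with different masses. This estimate covers multicomponent systems, tumour models with chemotaxis and, in two dimensions, variable mobility. The proof adapts the adjoint estimates used by Colli, Gilardi and Sprekels in optimal control.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^d$, $d\le 3$, is a bounded connected Lipschitz domain, $Q=\Omega\times(0,T)$, and a bar denotes the spatial mean. Consider
$$
\partial_t\varphi=\Delta\mu+S(x,\varphi),\qquad \mu=-\Delta\varphi+\xi+\pi(\varphi),\qquad \xi\in\beta(\varphi),\qquad \partial_n\varphi=\partial_n\mu=0. \tag{1}
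$$
Here $\pi$ is Lipschitz and $\beta$ is a monotone graph. The main examples are $\beta(s)=\frac\theta2\ln\frac{1+s}{1-s}$ (logarithmic potential) and the subdifferential of the indicator of $[-1,1]$ (double obstacle potential). Sources arise in tumour growth, in chemical reactions, and in image inpainting, where $S=\lambda(x)(I(x)-\varphi)$.

The classical $H^{-1}$ estimate for the difference of two solutions contains the term
$$
(\bar\varphi-\bar{\tilde\varphi})\int_\Omega(\xi-\tilde\xi).
$$
For singular $\beta$, the second factor is only known to be integrable in time. The term is therefore linear in the difference, and Gronwall's lemma does not give uniqueness.

### Previous results

- For $S=0$, uniqueness is classical [3, 7]. For nondegenerate variable mobility and the logarithmic potential in $d=2$, it is due to Conti, Galimberti, Gatti and Giorgini [6].
- For the Oono source, which is affine with constant coefficients, the mean solves a closed ODE. Uniqueness was proved by Giorgini, Grasselli and Miranville [10].
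- For inpainting, weak solutions exist for the logarithmic potential [4, 14] and the double obstacle potential [9]. Garcke, Lam and Styles [9, §2] leave uniqueness open and point to the obstruction above.
- Lam [12] proved uniqueness of *strong* solutions for logarithmic-type potentials in $d=2$; see also [1, §2]. This uses strict separation from $\pm1$, which is not known in $d=3$ and fails for the obstacle potential.
- Grasselli, Scarpa and Signori [11] constructed solutions starting from a pure phase. They also give a continuous dependence estimate for Lipschitz reaction terms, whose precise form I have not been able to check.

Later work still treats the obstruction as unresolved. The 2025 paper [1] states uniqueness only for strong two-dimensional solutions. In 2026, Lasarzik, Rocca and Schimperna [13, §1] exclude nonlinear sources even from weak–strong uniqueness, "because of the lack of a contractive estimate for the spatial mean".

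### Main result

We assume:

- $\beta$ is a monotone graph with $(-1,1)\subset D(\beta)\subset[-1,1]$, single-valued and locally Lipschitz on $(-1,1)$;
- $S$ is measurable, $S(x,\cdot)$ is $L$-Lipschitz on $[-1,1]$, and $S(\cdot,0)\in L^2(\Omega)$.

A *weak solution* satisfies (1) in $(H^1)^*$ for a.e. $t$, with
$$
\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)^*),\qquad \mu\in L^2(0,T;H^1),\qquad \xi\in L^2(Q).
$$
If $\varphi(0)\equiv\pm1$, the last two conditions are required only on $(t,T)$ for every $t>0$. This accommodates the solutions of [11].

**Theorem 1.** *Let $\varphi,\tilde\varphi$ be weak solutions of (1) with the same initial datum $\varphi_0$. If $\varphi_0\equiv\pm1$, assume also that*
$$
(1-s^2)^2\beta'(s)\le C\quad\text{for a.e. }s\in(-1,1). \tag{2}
$$
*Then $\varphi=\tilde\varphi$.*

Both main examples satisfy (2), so for them uniqueness is unconditional. In particular, the solutions constructed in [9] are unique. Theorems 2 and 3 below give Lipschitz stability for more general systems.

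### Method

Colli, Gilardi and Sprekels [5] derive optimality conditions for the mass-conserving equation by passing to the limit in adjoint problems with a bounded coefficient $a$, the second derivative of the potential. The adjoint state $q$ has mean zero. Two of their estimates are independent of $\|a\|_\infty$:

1. an energy estimate for $q$ that uses only a lower bound on $a$;
2. a bound on the singular product $aq$, read off from the equation, against time-regular test functions of mean zero.

We use this scheme to prove uniqueness by duality, with $a$ a truncated difference quotient of $\beta$. When mass is not conserved, we must also test $aq$ against the constant $1$. Write $1=(1-\phi)+\phi$, where $\phi(t)$ has mean one and is supported in the moving diffuse interface. The second idea of [5] handles $1-\phi$. The first handles $\phi$, because $a$ is integrable on the interface.

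Duality with regularised difference quotients goes back to work of Oleinik and Kamenomostskaya on the Stefan problem; see [16, Ch. 6].

## 2. The stability theorems

Let $N\ge2$ and
$$
\Sigma=\Big\{s\in\mathbb R^N:s_i\ge0,\ \sum_i s_i=1\Big\},\qquad E=\Big\{c\in\mathbb R^N:\sum_i c_i=0\Big\}.
$$
Let $\Pi$ be the orthogonal projection onto $E$. Put $H=L^2(\Omega;E)$ and $V=H^1(\Omega;E)$, with mean-zero subspaces $H_0$ and $V_0$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2(\Omega)$ norms and products, and $\|\cdot\|_*$ for the norm of $V^*$. The same notation is used for scalar functions.

Fix a symmetric positive definite map $M:E\to E$, and define
$$
\langle Av,w\rangle=\int_\Omega\nabla v:\nabla w,\qquad \langle A_\gamma v,w\rangle=\int_\Omega\gamma\,M\nabla v:\nabla w .
$$
Let $\beta_1,\dots,\beta_N$ be monotone graphs with $(0,1]\subset D(\beta_i)\subset[0,1]$, each single-valued and Lipschitz on $[\delta,1]$ for every $\delta>0$. We consider
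$$
\partial_tu+A_{b(u)}\mu=f,\qquad \mu=\tau\partial_tu+Au+\Pi\xi+g,\qquad \xi_i\in\beta_i(u_i), \tag{3}
$$
with $f,g\in L^2(0,T;V^*)$, in either of two settings:

- **(A)** $d\le3$, $b\equiv1$ and $\tau\ge0$.
- **(B)** $d=2$, $\partial\Omega$ is $C^2$, $b\in C^2(\Sigma)$ is positive, $\tau=0$ and $g\in L^4(0,T;H)$.

A weak solution has $u:Q\to\Sigma$ and
$$
u\in L^\infty(0,T;H^1),\quad \partial_tu\in L^2(0,T;V^*),\quad \mu\in L^2(0,T;V),\quad \tau\partial_tu,\ \xi\in L^2(Q).
$$
In particular, $u\in C([0,T];L^2)$.

**Theorem 2.** *Let $(u,\mu,\xi)$ and $(\tilde u,\tilde\mu,\tilde\xi)$ be weak solutions of (3) with forcing terms $(f,g)$ and $(\tilde f,\tilde g)$. Suppose that*
$$
\bar u_i(t)\ge\rho>0\quad\text{for all }i\text{ and all }t\in[0,T]. \tag{4}
$$
*Then $z=u-\tilde u$ satisfies, for every $t\le T$,*
$$
\begin{aligned}
\|z\|_{L^\infty(0,t;V^*)}+\|z\|_{L^2(0,t;V)}\le C\big(&\|z(0)\|_*+\sqrt\tau\|z(0)\|\\
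&+\|f-\tilde f\|_{L^1(0,t;V^*)}+\|g-\tilde g\|_{L^2(0,t;V^*)}\big).
\end{aligned}\tag{5}
$$
*The constant depends only on $\Omega,T,N,M,b,(\beta_i),\rho$ and an upper bound $R$ for*
$$
\tau,\quad \|\nabla u\|_{L^\infty(0,T;L^2)},\quad \|\partial_tu\|_{L^2(0,T;V^*)},\quad \|\tau\partial_tu\|_{L^2(Q)},\quad \|\xi-\tilde\xi\|_{L^1(Q)}.
$$
*In case (B), $R$ must also bound $\|g\|_{L^4(0,T;H)}$, $\|\nabla\mu\|_{L^2(Q)}$ and $\|\nabla\tilde\mu\|_{L^2(Q)}$.*

No relation between the two masses is assumed. Even without a source, the classical argument gives only the square root of their difference.

Next, couple (3) to a nutrient $\sigma\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ by
$$
f=S(x,t,u,\sigma),\qquad g=\pi(u)-\sigma e_1,\qquad \partial_t\sigma+A(\sigma-e_2\cdot u)=U(x,t,u,\sigma). \tag{6}
$$
Here $e_1,e_2\in E$, the map $\pi:\Sigma\to E$ is Lipschitz, and $S$ is $E$-valued. We assume, uniformly in $(x,t)$, that
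$$
|S(u,\sigma)-S(\tilde u,\tilde\sigma)|+|U(u,\sigma)-U(\tilde u,\tilde\sigma)|\le L\big((1+|\sigma|)|u-\tilde u|+|\sigma-\tilde\sigma|\big).
$$
This includes the proliferation, consumption, chemotaxis and active transport terms of the tumour model in [8], without flow. Taking $\sigma=U=0$ and $e_2=0$ gives an uncoupled system.

**Theorem 3.** *For two weak solutions of (3), (6), one of which satisfies (4), put $z=u-\tilde u$ and $y=\sigma-\tilde\sigma$. Then*
$$
\|z\|_{L^\infty(0,T;V^*)\cap L^2(0,T;V)}+\|y\|_{L^\infty(0,T;V^*)\cap L^2(Q)}\le C\big(\|z(0)\|_*+\sqrt\tau\|z(0)\|+\|y(0)\|_*\big).
$$
*Here $C$ depends on the quantities in Theorem 2, the constants in (6), and $\|\sigma\|_{L^2(0,T;H^1)}$.*

Condition (4) is automatic if $\bar u_i(0)>0$ and $S_i\ge-Lu_i$ for all $i$. An example is multiphase inpainting, $S=\lambda(x)(I(x)-u)$ with $0\le\lambda\in L^\infty$ and $I(x)\in\Sigma$.

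**Equation (1) is the case $N=2$, $M=\mathrm{Id}$.** Adding a constant to $\pi$, we may assume $\beta(0)=0$. Set $u=(\frac{1+\varphi}2,\frac{1-\varphi}2)$ and identify $c\in E$ with $c_1-c_2$. Then take
$$
\beta_1(s)=\beta(\min\{2s-1,0\}),\qquad \beta_2(s)=-\beta(\max\{1-2s,0\}),
$$
with $\xi_1=\xi\mathbf 1_{\{\varphi<0\}}$ and $\xi_2=-\xi\mathbf 1_{\{\varphi>0\}}$.

## 3. Preliminaries

In Sections 3–5, the hypotheses of Theorem 2 hold and constants have the dependence stated there.

### Two standard facts

Let $\gamma$ be measurable and bounded between positive constants. Let $\mathcal N_\gamma$ be the inverse of $A_\gamma$ on mean-zero elements. For $q\in H_0$,
$$
(\mathcal N_\gamma q,q)\simeq\|\mathcal N_\gamma q\|_V^2\simeq\|q\|_*^2,\qquad \|\mathcal N_\gamma q\|_{L^\infty}\le C\|q\|. \tag{7}
$$
After diagonalising $M$, the last bound is Stampacchia's truncation estimate [15] for a right-hand side in $L^2$. It applies because $2>d/2$.

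If $v\in H^1(\Omega)$, $Av\in L^2$, $\omega\in L^2$ and $\omega\in\beta_i(v)$ a.e., then
$$
(\omega,Av)\ge0. \tag{8}
$$
Indeed, $(\beta_i(\max\{v,\delta\}),Av)\ge0$ by the chain rule. Since $v\in H^2_{\rm loc}$, we have $Av=0$ a.e. on $\{v=0\}$. On $\{v>0\}$, the first factor tends to $\omega$ as $\delta\to0$ and is bounded by $|\omega|+|\beta_i(1)|$. Dominated convergence gives (8).

### Mollification

Extend $u$ by even reflection at $t=0$ and $t=T$, and let $u_\varepsilon$ be its mollification in time. It takes values in $\Sigma$, satisfies $\|\nabla u_\varepsilon\|\le R$, and converges to $u$ in $C([0,T];L^2)$. Moreover,
$$
k_\varepsilon:=\|\partial_tu_\varepsilon\|_*+\|\tau\partial_tu_\varepsilon\|\ \longrightarrow\ k:=\|\partial_tu\|_*+\|\tau\partial_tu\|\quad\text{in }L^2(0,T),
$$
and $\|k_\varepsilon\|_{L^2(0,T)}\le C$.

### Test functions supported on the interfaces

Fix a smooth nondecreasing function $\chi_1$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi_\delta(s)=\chi_1(s/\delta)$. For $s\in\mathbb R^N$, define a symmetric map $G_\delta(s):E\to E$ by
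$$
(G_\delta(s)c)_i=\sum_j\chi_\delta(s_i)\chi_\delta(s_j)(c_i-c_j).
$$
The next lemma is a uniform version of the connectedness argument used to determine Lagrange multipliers in [2].

**Lemma 4.** *There are $\delta\in(0,1)$ and $\kappa>0$ such that*
$$
\int_\Omega c\cdot G_\delta(v)c\ge\kappa|c|^2\qquad(c\in E)
$$
*for every $v\in H^1(\Omega;\Sigma)$ with $\|\nabla v\|\le R$ and $\min_i\bar v_i\ge\rho$.*

*Proof.* The pairs $(v,c)$ with $v$ as stated and $|c|=1$ form a compact subset of $L^2\times E$. On this set,
$$
J_\delta(v,c)=\int_\Omega c\cdot G_\delta(v)c=\sum_{i<j}(c_i-c_j)^2\int_\Omega\chi_\delta(v_i)\chi_\delta(v_j)
$$
is continuous, and it increases as $\delta\downarrow0$.

Suppose $J_\delta(v,c)=0$ for all $\delta$. Then, for a.e. $x$, all $c_i$ with $v_i(x)>0$ coincide, and so they equal $c\cdot v(x)$. The $H^1$ function $c\cdot v$ thus takes finitely many values, and hence is constant. Every set $\{v_i>0\}$ has positive measure, so all $c_i$ equal this constant. Since $c\in E$, this gives $c=0$, a contradiction.

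The nested open sets $\{J_\delta>0\}$ therefore cover the compact set. One of them covers it, and the corresponding $J_\delta$ has a positive minimum. ∎

Fix this $\delta$ and write $\chi=\chi_\delta$, $G=G_\delta$.

### Variable mobility

The following lemma is needed only in case (B). It follows the strategy of [6].

**Lemma 5.** *In case (B), let $\gamma=b(u_\varepsilon)$. There is $\Lambda_\varepsilon\ge0$ with $\|\Lambda_\varepsilon\|_{L^1(0,T)}\le C$ such that, for all $q\in V_0$ and $p=\mathcal N_{\gamma(t)}q$,*
$$
\Big|\int_\Omega\partial_t\gamma\,M\nabla p:\nabla p\Big|\le\tfrac12\|\nabla q\|^2+\Lambda_\varepsilon\|q\|_*^2, \tag{9}
$$
$$
\|\nabla p\|_{L^\infty}^4\le C\|q\|_*^2\big(\|\nabla q\|^2+\Lambda_\varepsilon\|q\|_*^2\big). \tag{10}
$$

*Proof.* The second equation of (3) shows that $Au\in H$ for a.e. $t$. Testing it by $Au$ and using (8) gives
$$
\|Au\|^2\le2R\|\nabla\mu\|+\|g\|^2 .
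$$
Thus $u$ and $u_\varepsilon$ are bounded in $L^4(0,T;H^2)$. By Ladyzhenskaya's inequality, $\omega=1+\|\nabla\gamma\|_{L^4}^4$ is bounded in $L^2(0,T)$.

The function $p$ solves the Neumann problem
$$
-\Delta p=\gamma^{-1}\big(M^{-1}q+(\nabla\gamma\cdot\nabla)p\big).
$$
Since $q,\nabla\gamma\in L^s$ for all $s<\infty$, two applications of elliptic regularity give $p\in W^{2,4}$.

Put $X=\|\nabla p\|$ and $Y=\|\nabla q\|+\omega X$. Then $\|q\|^2=\langle A_\gamma p,q\rangle\le CXY$, and hence $\|q\|_{L^4}\le CX^{1/4}Y^{3/4}$. Elliptic regularity and the Gagliardo–Nirenberg inequality give
$$
\|p\|_{W^{2,4}}\le C\big(\|q\|_{L^4}+\omega^{1/4}\|\nabla p\|_{L^\infty}\big),\qquad \|\nabla p\|_{L^\infty}\le CX^{1/3}\|p\|_{W^{2,4}}^{2/3}.
$$
By Young's inequality, $\|p\|_{W^{2,4}}\le C(\|q\|_{L^4}+\omega^{3/4}X)\le CX^{1/4}Y^{3/4}$. Consequently,
$$
\|\nabla p\|_{L^\infty}\le C(XY)^{1/2},\qquad \|p\|_{H^2}\le C\big(\|q\|+\|\nabla\gamma\|\,\|\nabla p\|_{L^\infty}\big)\le C(XY)^{1/2}.
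$$
It follows that $\|b'(u_\varepsilon)(M\nabla p:\nabla p)\|_{H^1}\le CXY$. The left side of (9) is therefore at most $Ck_\varepsilon XY$. Both claims follow with $\Lambda_\varepsilon=C(k_\varepsilon^2+\omega^2)$. ∎

## 4. The adjoint estimate

Let $\gamma=b(u_\varepsilon)$ for some small $\varepsilon$; in case (A), $\gamma\equiv1$. For $a=(a_i)$, write $aq=(a_iq_i)_i$.

**Proposition 6.** *Let $0\le a_i\in L^\infty(Q)$ satisfy*
$$
\sum_i\int_Qa_i\chi(u_i)^2\le K. \tag{11}
$$
*Let $r=r_1+r_2$ with $r_1\in L^2(0,T;V^*)$ and $r_2\in L^2(0,T;V)$, and put*
$$
D=\|r_1\|_{L^2(0,T;V^*)}+\|r_2\|_{L^1(0,T;V)}.
$$
*There are $p\in L^2(0,T;V)$ and $q\in L^2(0,T;V_0)$ such that $P=p+\tau q\in H^1(0,T;V^*)$ and*
$$
-\partial_tP+Aq+\Pi(aq)=r,\qquad A_\gamma p=q,\qquad P(T)=0. \tag{12}
$$
*They satisfy*
$$
\|p\|_{L^\infty(0,T;V)}+\sqrt\tau\|q\|_{L^\infty(0,T;H)}+\|q\|_{L^2(0,T;V)}+\|\sqrt a\,q\|_{L^2(Q)}\le CD. \tag{13}
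$$
*In case (B), also $\|\nabla p\|_{L^4(0,T;L^\infty)}\le CD$. The constant may depend on $K$, but not on $\|a\|_\infty$ or $\varepsilon$.*

*Proof.* **Step 1: the mean-zero problem.** This step follows [5]. The operator $B(t)=\mathcal N_{\gamma(t)}+\tau$ on $H_0$ is symmetric, positive and $C^1$ in $t$. Take increasing finite-dimensional subspaces with dense union in $V_0$. In each of them, solve the linear ODE
$$
-\frac d{dt}(Bq,v)+(\nabla q,\nabla v)+(aq,v)=\langle r,v\rangle,\qquad q(T)=0,
$$
where $v$ ranges over the subspace. Testing by $q$ gives
$$
-\frac12\frac d{dt}(Bq,q)+\|\nabla q\|^2+(aq,q)=\langle r,q\rangle-\frac12\int_\Omega\partial_t\gamma\,M\nabla\mathcal N_\gamma q:\nabla\mathcal N_\gamma q .
$$
The last term vanishes in case (A) and is controlled by (9) in case (B). Also,
$$
|\langle r,q\rangle|\le C\|r_1\|_*\|\nabla q\|+\|r_2\|_V\|q\|_* .
$$
By (7) and Gronwall's lemma,
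$$
\|q\|_{L^\infty(0,T;V^*)}+\sqrt\tau\|q\|_{L^\infty(0,T;H)}+\|q\|_{L^2(0,T;V)}+\|\sqrt a\,q\|_{L^2(Q)}\le CD. \tag{14}
$$

Pass to a weak limit $q$, which still satisfies (14), and define
$$
P(t)=\int_t^T\big(r-Aq-\Pi(aq)\big)\,ds\in V^*.
$$
The time-integrated Galerkin equations show that $P-\bar P=Bq$. Hence $P\in L^2(0,T;V)\cap H^1(0,T;V^*)$, and (12) holds with $p=\bar P+\mathcal N_\gamma q$. Furthermore, $\|P-\bar P\|\le CD$ on $[0,T]$.

The additional claim in case (B) follows from (10) and (14). It remains to bound $\bar P$.

**Step 2: the mean.** Fix $c\in E$ with $|c|=1$, and put $\Psi(s)=G(s)c$. This function is smooth with bounded derivatives, and $|\Psi_i(s)|\le C\chi(s_i)$.

Keep $\gamma$ fixed and let $u_{\varepsilon'}$ be another mollification of $u$. The product rule gives
$$
(P(t),\Psi(u_{\varepsilon'}(t)))=\int_t^T\langle r-Aq-\Pi(aq),\Psi(u_{\varepsilon'})\rangle-\int_t^T(P,\Psi'(u_{\varepsilon'})\partial_tu_{\varepsilon'}).
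$$
Write $P=p+\tau q$ in the last integrand. By (7), its absolute value is at most
$$
C\|\partial_tu_{\varepsilon'}\|_*\big(\|p\|_V+\|\nabla u_{\varepsilon'}\|\,\|p\|_{L^\infty}\big)+C\tau\|\partial_tu_{\varepsilon'}\|\,\|q\|\le Ck_{\varepsilon'}\big(|\bar P|+\|q\|\big).
$$
As $\varepsilon'\to0$, $\Psi(u_{\varepsilon'})\to\Psi(u)$ in $C([0,T];H)$ and weakly in $L^2(0,T;V)$. Therefore
$$
|(P(t),\Psi(u(t)))|\le\Big|\int_t^T\langle r-Aq-\Pi(aq),\Psi(u)\rangle\Big|+C\int_t^Tk\big(|\bar P|+\|q\|\big).
$$
Since $\|\Psi(u)\|_V\le C$, the terms containing $r$, $Aq$ and $k\|q\|$ are at most $CD$. For the singular term, (11) and (14) give
$$
\sum_i\int_Qa_i|q_i|\,|\Psi_i(u)|\le C\sqrt K\,\|\sqrt a\,q\|_{L^2(Q)}\le CD.
$$
Using $\|P-\bar P\|\le CD$, we obtain
$$
\Big|\bar P(t)\cdot\int_\Omega G(u(t))c\Big|\le CD+C\int_t^Tk|\bar P|
$$
for every $t$ and every unit vector $c\in E$. If $\bar P(t)\ne0$, choose $c=\bar P(t)/|\bar P(t)|$. By Lemma 4, the left side is then at least $\kappa|\bar P(t)|$. Gronwall's lemma yields $|\bar P|\le CD$, which proves (13). ∎

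## 5. Proof of Theorem 2

We work on $(0,T)$. The argument applies with the same constants on any subinterval. Put $\nu=\mu-\tilde\mu$ and $\zeta=\xi-\tilde\xi$.

**The coefficient.** Define $a_i=\zeta_i/z_i\ge0$ where $z_i\ne0$. Where $z_i=0$, put $a_i=0$ if $\zeta_i=0$, and $a_i=+\infty$ otherwise. Let $a_i^n=\min\{a_i,n\}$.

At a point where $u_i\ge\delta$, there are two possibilities:

- If $\tilde u_i\ge\delta/2$, then $a_i$ is at most the Lipschitz constant of $\beta_i$ on $[\delta/2,1]$.
- Otherwise $z_i>\delta/2$, and $a_i\le2|\zeta_i|/\delta$.

Thus $a_i^n\chi(u_i)^2\le C(1+|\zeta_i|)$. Hence $a^n$ satisfies (11) with $K$ independent of $n$.

**Duality.** For arbitrary $r=r_1+r_2$, apply Proposition 6 with $a^n$ and $\gamma_n=b(u_{1/n})$. The difference of the two solutions satisfies
$$
\partial_tz+A_{\gamma_n}\nu=f-\tilde f-F_n,\qquad \nu=\tau\partial_tz+Az+\Pi\zeta+g-\tilde g,
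$$
where
$$
F_n=A_{b(u)-\gamma_n}\nu+A_{b(u)-b(\tilde u)}\tilde\mu .
$$
Test the first equation by $p$, the second by $q$, and (12) by $z$. Both $z$ and $P$ lie in $L^2(0,T;V)\cap H^1(0,T;V^*)$, so we may integrate $\frac d{dt}(z,P)$. This gives
$$
\begin{aligned}
\int_0^T\langle r,z\rangle={}&(z(0),P(0))+\int_0^T\big(\langle f-\tilde f,p\rangle-\langle g-\tilde g,q\rangle\big)\\
&-\int_Q(\zeta-a^nz)\cdot q-\int_0^T\langle F_n,p\rangle .
\end{aligned}\tag{15}
$$

Let $\mathcal R$ denote the bracket on the right side of (5). By (13),
$$
|(z,P)|\le CD(\|z\|_*+\sqrt\tau\|z\|)
$$
for a.e. time, and by continuity also at time $0$. The first line on the right of (15) is therefore at most $CD\mathcal R$ in absolute value.

Next, $|\zeta_i-a_i^nz_i|\le|\zeta_i|\mathbf 1_{\{a_i>n\}}$. Hence
$$
\Big|\int_Q(\zeta-a^nz)\cdot q\Big|\le n^{-1/2}\|\zeta\|_{L^2(Q)}\|\sqrt{a^n}\,q\|_{L^2(Q)}\longrightarrow0 .
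$$

**Case (A).** Here $F_n=0$, so $|\int_0^T\langle r,z\rangle|\le CD\mathcal R$. Taking suprema over $r_1$ and $r_2$ proves (5).

**Case (B).** The bounds on $\nabla p$ give
$$
\Big|\int_0^T\langle F_n,p\rangle\Big|\le CD\Big(\|(b(u)-\gamma_n)\nabla\nu\|_{L^2(Q)}+\|z\|_{L^4(0,T;H)}\|\nabla\tilde\mu\|_{L^2(Q)}\Big).
$$
The first term tends to zero by dominated convergence. Let $\mathcal Z$ denote the left side of (5). Since $\|z\|^2\le\|z\|_*\|z\|_V$, we have $\|z\|_{L^4(0,T;H)}\le\mathcal Z$. Taking suprema as before,
$$
\mathcal Z\le C\mathcal R+C\|\nabla\tilde\mu\|_{L^2(Q)}\mathcal Z .
$$
Split the time interval into at most $1+4C^2R^2$ intervals $J$ with $C\|\nabla\tilde\mu\|_{L^2(\Omega\times J)}\le\frac12$. On each of them the last term is absorbed. Iterating proves (5). ∎

## 6. Proof of Theorem 3

Put $\ell=1+\|\sigma\|_{L^3}\in L^2(0,T)$. Since $L^{6/5}\subset V^*$, the differences of the source terms satisfy
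$$
\|S-\tilde S\|_*+\|U-\tilde U\|_*\le C(\ell\|z\|+\|y\|).
$$
Test the equation for $y$ by $(A+1)^{-1}y$. Young's inequality gives
$$
\frac d{dt}\|y\|_*^2+\|y\|^2\le C\|z\|^2+C\ell^2\|y\|_*^2 ,
$$
and hence
$$
\|y(t)\|_*^2+\int_0^t\|y\|^2\le C\Big(\|y(0)\|_*^2+\int_0^t\|z\|^2\Big). \tag{16}
$$
By Cauchy–Schwarz, the right side of (16), with a larger constant, also bounds
$$
\|f-\tilde f\|_{L^1(0,t;V^*)}^2+\|g-\tilde g\|_{L^2(0,t;V^*)}^2 .
$$
Theorem 2 now gives
$$
\|z(t)\|_*^2+\int_0^t\|z\|_V^2\le C\Big(\|z(0)\|_*^2+\tau\|z(0)\|^2+\|y(0)\|_*^2+\int_0^t\|z\|_*\|z\|_V\Big).
$$
Young's inequality, Gronwall's lemma and (16) complete the proof. ∎

## 7. Proof of Theorem 1

We return to scalar notation. Put $h=1+\varphi\ge0$ and $s_0=\overline{S(\cdot,-1)}$. Since $\varphi\in C([0,T];L^2)$, the mean $\bar h$ is $C^1$ in time, and
$$
|\bar h'-s_0|\le L\bar h. \tag{17}
$$

### 7.1. The initial datum is not a pure phase

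In this case $|\bar\varphi_0|<1$. Suppose $\bar h$ vanishes at some time in $(0,T)$. That time is an interior minimum, so (17) gives $s_0=0$. Then (17) forces $\bar h\equiv0$, a contradiction. The same reasoning applies to $1-\varphi$.

Thus (4) holds on $[0,T']$ for every $T'<T$. Theorem 3 and continuity in time give $\varphi=\tilde\varphi$.

### 7.2. The initial datum is a pure phase

By symmetry, assume $\varphi_0\equiv-1$. If $s_0\le0$, then (17) forces both solutions to equal $-1$. So let $s_0>0$. By §7.1 and (17), it suffices to prove equality on a short interval $[0,t_1]$.

We use the primal form of the preceding argument: we remove the mean of $z=\varphi-\tilde\varphi$ with a weight carried by the interface. Constants below may depend on the two solutions, but not on $t_1\le1$. As before, $\nu=\mu-\tilde\mu$ and $\zeta=\xi-\tilde\xi$.

**Step 1: the weight.** Test the equation by $h$ and use (8). Since $h$ is bounded and $(\pi(-1),Ah)=0$,
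$$
\frac d{dt}\|h\|^2+\|Ah\|^2\le C\|h\| .
$$
Hence $\|h(t)\|\le Ct$ and $Ah\in L^2(Q)$. By (17), $\bar h=s_0t+O(t^2)$. The same holds for the second solution, so $\bar z=O(t^2)$.

Put $\eta=1-\varphi^2=2h-h^2$ and $k=\|\partial_t\varphi\|_*\in L^2(0,T)$. Mollification in time gives
$$
\frac d{dt}(\eta,v)=-2\langle\partial_t\varphi,\varphi v\rangle\qquad(v\in V\cap L^\infty). \tag{18}
$$
For small $t_1$, we therefore have on $(0,t_1]$
$$
\bar\eta\ge s_0t,\qquad \|\eta\|\le C\bar\eta,\qquad \|\nabla\eta\|\le C,\qquad |\bar\eta'|\le Ck .
$$
Let $\mathcal N$ be the inverse of $A$ on mean-zero functions, and define
$$
\alpha=\bar z/\bar\eta,\qquad w=z-\alpha\eta,\qquad \psi=\mathcal Nw .
$$
This is legitimate because $\bar w=0$. Since $\alpha=O(t)$, we may assume $|\alpha|\le\frac14$. Also $\|w(t)\|\to0$ as $t\to0$.

**Step 2: the singular term.** We claim that
$$
\zeta w\ge-C\alpha^2\quad\text{a.e.} \tag{19}
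$$
If $|z|\ge|\alpha|\eta$, then $w$ is zero or has the sign of $z$, so $\zeta w\ge0$. Otherwise $|z|<|\alpha|\eta\le\eta/4$. In that case $1-s^2\ge\eta/2>0$ for all $s$ between $\varphi$ and $\tilde\varphi$. By (2), $|\zeta|\le C\eta^{-2}|z|$, while $|w|\le2|\alpha|\eta$. This proves (19).

**Step 3: the energy inequality.** For fixed $v\in H_0$, (18) gives
$$
\frac d{dt}(\psi,v)=\langle\partial_tz,\mathcal Nv\rangle-\alpha'(\eta,\mathcal Nv)+2\alpha\langle\partial_t\varphi,\varphi\mathcal Nv\rangle .
$$
By (7), this shows that $\psi\in H^1(s,t_1;H)$ for every $s>0$. Since $A\psi=w\in L^2(0,t_1;H)$, we have $\frac12\frac d{dt}\|\nabla\psi\|^2=(\partial_t\psi,w)$. Thus
$$
\frac12\frac d{dt}\|\nabla\psi\|^2+(\nu,w)=(S(\varphi)-S(\tilde\varphi),\psi)-\alpha'(\eta,\psi)+2\alpha\langle\partial_t\varphi,\varphi\psi\rangle .
$$
We estimate the terms using (19), the bounds $|\bar z'|\le C\|z\|$ and $\|\nabla h\|^2\le Ct\|Ah\|$, and (7):
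$$
\begin{aligned}
(\nu,w)&\ge\tfrac12\|\nabla w\|^2-C\alpha^2-C\|z\|\,\|w\|,\\
|\alpha'|\,\|\eta\|&\le C(\|z\|+|\alpha|k),\\
\|\varphi\psi\|_V&\le C\big(\|\nabla\psi\|+t^{1/2}\|Ah\|^{1/2}\|w\|\big).
\end{aligned}
$$
It follows that
$$
\frac d{dt}\|\nabla\psi\|^2+\|\nabla w\|^2\le C\Big(\alpha^2+\|z\|\,\|w\|+|\alpha|k\|\nabla\psi\|+|\alpha|k\,t^{1/2}\|Ah\|^{1/2}\|w\|\Big). \tag{20}
$$

**Step 4: conclusion.** Introduce the finite quantities
$$
X^2=\sup_{(0,t_1]}\|\nabla\psi\|^2+\int_0^{t_1}\|\nabla w\|^2,\qquad Z=\|z\|_{L^4(0,t_1;H)} .
$$
From $|\bar z'|\le C\|z\|$ and $\bar z(0)=0$, we get
$$
|\bar z|\le Ct^{3/4}Z,\qquad |\alpha|\le Ct^{-1/4}Z .
$$
Since $\|w\|^2\le\|\nabla\psi\|\,\|\nabla w\|$, we have $\|w\|_{L^4(0,t_1;H)}\le X$. Together with $\|z\|\le\|w\|+C|\bar z|$, this gives $Z\le X+Ct_1Z$. Hence $Z\le2X$ for small $t_1$.

By Hölder's inequality, the integrals of the four terms on the right of (20) are at most
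$$
Ct_1^{1/2}Z^2,\qquad Ct_1^{1/2}ZX,\qquad Ct_1^{1/4}ZX,\qquad Ct_1^{1/4}ZX .
$$
Integrating (20) from $s$ and letting $s\downarrow0$, we obtain $X^2\le Ct_1^{1/4}X^2$. For small $t_1$, this forces $X=Z=0$. ∎

## 8. Scope of the results

The constant in Theorem 2 must depend on $\rho$. In scalar notation, take $\Omega=(-1,1)$, the obstacle graph, $b=1$, $\tau=0$, $f=0$ and $g=x^2$. For $0<s<1$,
$$
\varphi_s=-1+\tfrac1{12}(s^2-x^2)_+^2,\qquad \mu_s=\tfrac{s^2}3,\qquad \xi_s=\big(\tfrac{s^2}3-x^2\big)\mathbf 1_{\{|x|>s\}}
$$
is a stationary solution, and $R$ can be chosen independently of $s$. As $s\to0$, we have $\|\varphi_{2s}-\varphi_s\|_*=O(s^5)$, whereas $\|\varphi_{2s}-\varphi_s\|_V\ge cs^{7/2}$.

We do not treat variable mobility in three dimensions. For time-dependent, coupled or multicomponent sources, uniqueness is proved only while (4) holds.
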